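\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\nSn}{S^{N-1}(\sqrt N)}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Open}[Thm]{Open Problem}
\newtheorem{Quest}{Question}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title[Sharp conditional entropy production]{Sharp Conditional Entropy Production\\ in the Kac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy production constant of Kac's walk tends to zero with the number $N$ of particles. Carlen, Carvalho, Le Roux, Loss and Villani, who discovered this, asked what bound survives under a moment condition. We determine it. If a density on the sphere has a bounded moment of order $k>2$ and an $L^2$ norm at most exponential in $N$, then its entropy per particle $h$ and its entropy production per particle $d$ satisfy $d\ge c\,h^{k/(k-2)}\log(2+1/h)$, with $c$ independent of $N$. The power and the logarithm are both optimal, already for conditioned tensor products. For $k=4$ we also prove that the entropy per particle decays exponentially under the master equation, at a rate independent of $N$. No smoothness and no pointwise lower bound are assumed, and both results pass to the Boltzmann--Kac equation.
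\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background of the problem}

Kac \cite{Kac} proposed to understand the relaxation of a dilute gas through a linear model with $N$ particles, by proving estimates that do not deteriorate as $N$ grows. In $L^2$ this has been achieved. For the entropy, which is the quantity that has a limit per particle, Carlen, Carvalho, Le Roux, Loss and Villani \cite{CCLLV} found an obstruction: the ratio of entropy production to entropy can be arbitrarily small, even on chaotic data. The purpose of this paper is to find exactly how small this ratio can be when a moment is controlled, and to show that the obstruction does not prevent exponential relaxation.

\subsection{The Kac walk and its entropy}

Let $N\ge2$, and let $\sigma^N$ be the uniform probability measure on $\nSn$. Write $R_{i,j,\theta}$ for the rotation of angle $\theta$ in the plane of the velocities $v_i,v_j$, and set
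\[
Q_{ij}F=\int_0^{2\pi}F\circ R_{i,j,\theta}\,\frac{\dd\theta}{2\pi},\qquad
Q_N=\binom N2^{-1}\sum_{i<j}Q_{ij},\qquad L_N=N(Q_N-I).
\]
The {\bf Kac master equation} is $\partial_tF_t=L_NF_t$, for probability densities with respect to $\sigma^N$. With $H(\cdot|\cdot)$ denoting relative entropy, the entropy and the entropy production of $F$ are $H_N(F)=\int F\log F\,\dd\sigma^N$ and
\begin{equation}\label{defD}
D_N(F)=-\langle\log F,L_NF\rangle=\frac2{N-1}\sum_{i<j}\int_0^{2\pi}H(F|F\circ R_{i,j,\theta})\,\frac{\dd\theta}{2\pi}.
\end{equation}
The last expression is the definition for general $F$. We do not assume that $F$ is symmetric, so its moments are defined by
\[
m_k(F)=\frac1N\sum_{i=1}^N\int|v_i|^kF\,\dd\sigma^N .
\]

Let $f$ be a probability density on $\R$ of {\em unit energy}, meaning $\int v^2f=1$, and let $\gamma$ be the standard Gaussian density. A family $\{F^N\}$ of symmetric densities is {\bf $f$-chaotic} if, for each $j$, its $j$-particle marginals converge weakly to $f^{\otimes j}$. Following \cite{CCLLV}, it is {\bf entropically $f$-chaotic} if also $H_N(F^N)/N\to H(f|\gamma)$. The basic examples are the {\em conditioned tensor products}, obtained by restricting $f^{\otimes N}$ to the sphere and normalizing.

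Kac's theorem on propagation of chaos states that if $\{F^N_0\}$ is $f_0$-chaotic, then $\{F^N_t\}$ is $f_t$-chaotic, where $f_t$ solves the {\bf Boltzmann--Kac equation}. In the time scale of $L_N$ this equation is $\partial_tf=2(f\circ f-f)$, where $f\circ g$ is the first marginal of the rotational average of $f\otimes g$. Its entropy production is
\[
D(f)=\int_0^{2\pi}H\bigl(f\otimes f\,\big|\,(f\otimes f)\circ R_{1,2,\theta}\bigr)\frac{\dd\theta}{2\pi}=2\int_\R(f-f\circ f)\log f .
\]

\subsection{Known bounds}

The spectral gap of $L_N$ is bounded below uniformly in $N$ \cite{Jan}, and equals $\frac{N+2}{2(N-1)}$ \cite{CCL}. Hence
\begin{equation}\label{gap}
\|F_t-1\|_{L^2}\le e^{-t/2}\|F_0-1\|_{L^2}.
\end{equation}
Chaotic data typically have $\|F_0\|_{L^2}$ exponentially large in $N$, and then \eqref{gap} is informative only after a time of order $N$. For the entropy, Villani \cite[Theorem 6.1]{Vil} proved, in the form recorded in \cite[Section 1.4]{CCLLV}, that
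\begin{equation}\label{villani}
D_N(F)\ge\frac2{N-1}H_N(F).
\end{equation}
Theorem 3 of \cite{CCLLV} shows that no constant independent of $N$ can work: for each $c>0$ some chaotic family has $\limsup D_N/H_N\le c$. (We use the numbering of the arXiv version.) Einav \cite{Ein} showed that the order $1/N$ is right up to an arbitrarily small power of $N$. Recently Gao, Wang and Xia \cite{GWX} proved that the constant in \eqref{villani} is optimal for every $N$. The unconditional problem is therefore closed.

The examples in all three papers have unbounded fourth moments as $N$ grows. The authors of \cite{CCLLV} wondered whether their theorem would survive a fixed bound on that moment, and more generally they raised the following question.

\begin{Quest}\label{q1}
Which inequality between $D_N/N$ and $H_N/N$ holds uniformly in $N$ when a moment is bounded?
\end{Quest}

The closest earlier work is that of Carlen, Carvalho and Einav \cite{CCE}. They obtain inequalities of the form $D_N/N\ge c\,(H_N/N)^{1+\epsilon}$ from moment bounds combined with one of two further hypotheses. Under a two-sided pointwise bound on $\log F$, which the master equation preserves, their constant degenerates with $N$. Under their log-power property, an extra integrability of the integrand in \eqref{defD}, the constant is uniform, but that property is not known to be preserved. For the nonlinear equation, the inequalities of this form in \cite{TV,Vil} require a pointwise lower bound on $f$ and some additional integrability or smoothness.

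\subsection{Conditional entropy production}

For $k>2$ and $h>0$ define
\[
\Phi_k(h)=h^{\frac k{k-2}}\log\Bigl(2+\frac1h\Bigr),\qquad\Phi_k(0)=0 .
\]
Our main result answers Question \ref{q1}.

\begin{Thm}[Conditional entropy production bound]\label{thmmain}
Let $k>2$ and $K,M\ge1$. There is $c=c(k,K,M)>0$ such that, for every $N\ge2$ and every probability density $F$ on $\nSn$ with
\begin{equation}\label{hyp}
\|F\|_{L^2(\sigma^N)}\le e^{KN},\qquad m_k(F)\le M,
\end{equation}
we have
\[
\frac{D_N(F)}N\ \ge\ c\,\Phi_k\Bigl(\frac{H_N(F)}N\Bigr).
\]
\end{Thm}

The first condition in \eqref{hyp} allows precisely the growth that makes \eqref{gap} ineffective. It is preserved by the master equation, and it cannot be replaced by a bound on $H_N/N$ (Remark \ref{rknec}). A bound on $m_4$ is preserved too, because $\sum v_i^4$ is an eigenfunction of $L_N$ up to an additive constant.

The function $\Phi_k$ cannot be improved. This is part of the next result, which is the sharp form of \cite[Theorem 3]{CCLLV}.

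\begin{Thm}[Exact order on chaotic families]\label{thmsharp}
Let $k>2$ and $M>\int|v|^k\gamma$. There are $c,C,h_0>0$, depending only on $k$ and $M$, such that the following holds for $0<h\le h_0$.

\smallskip
\noindent{\rm (i)} If $f$ has unit energy, $\int|v|^kf\le M$ and $H(f|\gamma)=h$, then every entropically $f$-chaotic family satisfies
\[
\liminf_{N\to\infty}\frac{D_N(F^N)}{H_N(F^N)}\ \ge\ c\,h^{\frac2{k-2}}\log\frac1h .
\]

\noindent{\rm (ii)} There is a smooth, even and bounded $f$ as in {\rm (i)} whose conditioned tensor products are entropically $f$-chaotic, satisfy \eqref{hyp} with $K=1$ for large $N$, and obey
\[
\lim_{N\to\infty}\frac{D_N(F^N)}{H_N(F^N)}\ \le\ C\,h^{\frac2{k-2}}\log\frac1h .
\]
\end{Thm}

So the theorem of \cite{CCLLV} does survive a bound on the fourth moment, but only near equilibrium, and the worst ratio is then of exact order $h\log(1/h)$. The failure of a linear inequality is to be expected from the work of Bobylev and Cercignani \cite{BC}, and the examples in (ii) are of the kind used there and in \cite{CCLLV}. The main point is the matching lower bound.

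Both lower bounds come from an inequality valid for all densities. Put
\[
\tau_F(R)=\frac1N\sum_{i=1}^N\int_{\{v_i^2>R\}}v_i^2F\,\dd\sigma^N,\qquad
u_K(F)=\frac1N\int F\,(\log F-KN)_+\,\dd\sigma^N .
\]

\begin{Thm}[Entropy, entropy production and tail energy]\label{thmtail}
For each $K\ge1$ there is $C_K$ such that, for all $N\ge2$, all $R\ge3$ and all probability densities $F$ on $\nSn$,
\[
\frac{H_N(F)}N\le C_K\left[\frac R{\log R}\,\frac{D_N(F)}N+\tau_F(R)+e^{-\frac R{16\log R}}\right]+2u_K(F).
\]
\end{Thm}

\subsection{Convergence to equilibrium}

Integrating Theorem \ref{thmmain} in time gives only algebraic decay, and by Theorem \ref{thmsharp} no better inequality is available in the same class.

\begin{Quest}\label{q2}
Does the entropy per particle nevertheless decay exponentially, uniformly in $N$?
\end{Quest}

Uniform entropic relaxation is known when the Fisher information per particle is bounded; see \cite{MM,HM}. In that case an exponential rate is suggested by the contraction estimate of Hauray \cite{Hau}. Exponential decay is also known for a small system coupled to a large reservoir in equilibrium \cite{BGLR}. Neither assumption is needed.

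\begin{Thm}[Uniform exponential decay]\label{thmdecay}
There are universal constants $c,C>0$ such that, if $F_0$ satisfies \eqref{hyp} with $k=4$ and $K,M\ge1$, then
\[
\frac{H_N(F_t)}N\le CKM\,e^{-ct/K}\qquad\text{for all }t\ge0,\ N\ge2 .
\]
\end{Thm}

In the limit $N\to\infty$ the $L^2$ condition disappears, and only the entropy of the data remains.

\begin{Cor}[Boltzmann--Kac equation]\label{corBK}
Let $f$ have unit energy, with $H(f|\gamma)\le K$ and $\int|v|^kf\le M$, where $k>2$ and $K,M\ge1$.

\smallskip
\noindent{\rm (i)} We have $D(f)\ge c(k,K,M)\,\Phi_k(H(f|\gamma))$, with $c(k,K,M)>0$.

\smallskip
\noindent{\rm (ii)} If $k=4$, the solution starting from $f$ satisfies $H(f_t|\gamma)\le CKMe^{-ct}$, with universal $c,C>0$.
\end{Cor}

\subsection{Remarks on the proofs}

Villani proves \eqref{villani} by writing the entropy and its production as integrals along the heat flow, and comparing the integrands. We keep this idea but replace the heat flow by a P\'olya urn, which reveals the energies of the particles gradually, in the spirit of the localization schemes of \cite{CE}. The comparison then gains a factor of order $N/R$ when all energies are at most $R$. Splitting at an energy threshold is classical \cite{TV,Vil,CCE}. The usual split leaves a piece of the entropy production as an error term, and this is why extra hypotheses were needed. We split the {\em entropy} instead, and pay for each fast particle through its collisions with particles of moderate speed.

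Theorem \ref{thmdecay} rests on a second inequality, which bounds the entropy by its production and a transport distance. It is combined with Hauray's coupling. The use of transport to compare entropies goes back to \cite{OV}; see also \cite{HM,PW}.

The constants in our proofs are far from optimal, and we treat only uniform collision angles in dimension one. We do not know the answer to the following.

\begin{Open}
Can the rate in Theorem \ref{thmdecay} be taken independent of $K$?
\end{Open}

\subsection{Organization of the paper}

Section \ref{securn} deals with densities supported on bounded velocities. Section \ref{secfast} removes that restriction, and Section \ref{secprod} proves Theorems \ref{thmtail} and \ref{thmmain}. Theorem \ref{thmdecay} is proved in Section \ref{secdecay}. We pass to the limit $N\to\infty$ in Section \ref{seclimit}, and construct the examples in Section \ref{secopt}. Three auxiliary lemmas are collected in the appendix.

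Throughout, $V$ is a random point with law $F\sigma^N$. We write
\[
\Ent_{ij}(F)=H(F|Q_{ij}F),\qquad
\eps=\binom N2^{-1}\sum_{i<j}\Ent_{ij}(F),\qquad h=\frac{H_N(F)}N,
\]
and $p(R)=N^{-1}\sum_i\P(V_i^2>R)$. We drop $F$ from $\tau_F$ and $u_K(F)$ when it is understood. By convexity of relative entropy, and by the definition of $u_K$,
\begin{equation}\label{basic}
\eps\le D_N(F)/N,\qquad h\le K+u_K .
\end{equation}
In Sections \ref{secfast}--\ref{secdecay} we may assume $H_N(F)<\infty$, since otherwise $u_K=\infty$.

\section{Densities with bounded velocities}\label{securn}

In this section $G$ is a probability density with respect to the uniform measure $\sigma$ on a centered sphere in $\R^n$, $n\ge2$, of any radius. We write $H(G)=\int G\log G\,\dd\sigma$. The energy fractions $x_i=v_i^2/|v|^2$ have the Dirichlet law with parameters $(\frac12,\dots,\frac12)$ under $\sigma$.

\begin{Prop}[Bounded velocities]\label{propurn}
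If $\max_ix_i\le\beta$ almost everywhere on $\{G>0\}$, then
\[
H(G)\le20\beta\sum_{i<j}\Ent_{ij}(G)+5n\,e^{-\beta n/2}.
\]
\end{Prop}

We first dispose of the signs of the velocities. Let $\bar G$ be the average of $G$ over all changes of sign. Then $H(\bar G)$ is the entropy of the law of $x$ under $G\sigma$, relative to the Dirichlet law.

\begin{Lem}[Signs]\label{lemsign}
For any $G$, we have $H(G)\le H(\bar G)+\frac2{n-1}\sum_{i<j}\Ent_{ij}(G)$.
\end{Lem}

\begin{proof}
Let $G_i$ be the average of $G$ over the sign of $v_i$. Given $x$, the signs are independent under $\sigma$. The chain rule and the tensorization of entropy give
\[
H(G)=H(\bar G)+H(G|\bar G)\le H(\bar G)+\sum_iH(G|G_i).
\]
For $j\ne i$ the function $Q_{ij}G$ is even in $v_i$, so $\Ent_{ij}(G)=H(G|G_i)+H(G_i|Q_{ij}G)\ge H(G|G_i)$. Now average over $j$.
\end{proof}

Next we need an inequality for probability vectors $q,w$ on $\{1,\dots,n\}$, with all $w_i>0$. Put $\varphi(a,b)=a\log(a/b)-a+b\ge0$, so that $H(q|w)=\sum_i\varphi(q_i,w_i)$. Define
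\begin{align*}
\kappa_{ij}(q,w)&=\inf_{\lambda>0}\bigl[\varphi(q_i,\lambda w_i)+\varphi(q_j,\lambda w_j)\bigr]\\
&=q_i\log\frac{q_i}{w_i}+q_j\log\frac{q_j}{w_j}-(q_i+q_j)\log\frac{q_i+q_j}{w_i+w_j}.
\end{align*}

\begin{Lem}[Comparison with two-point entropies]\label{lemtwo}
Suppose $q_i\le b$ for all $i$, and let $B=\{i:w_i>b\}$. Then
\[
H(q|w)\le2b\sum_{i<j}\kappa_{ij}(q,w)+w(B)\bigl(1+H(q|w)\bigr).
\]
\end{Lem}

\begin{proof}
For $0\le t<1$ put
\[
z_i=w_i+t(q_i-w_i),\qquad y_i=\frac{q_i-w_i}{z_i},\qquad T_{ij}=z_iz_j(y_i-y_j)^2 .
\]
As functions of $q$, both $\varphi(q_i,w_i)$ and $\kappa_{ij}$ vanish with their gradients at $q=w$. Taylor's formula therefore gives
\[
\varphi(q_i,w_i)=\int_0^1(1-t)\,z_iy_i^2\,\dd t,\qquad
\kappa_{ij}=\int_0^1(1-t)\,\frac{T_{ij}}{z_i+z_j}\,\dd t .
\]
Since $\sum z_j=1$ and $\sum z_jy_j=0$, we have
\[
\sum_jT_{ij}=z_iy_i^2+z_i\sum_jz_jy_j^2,\qquad\sum_{i<j}T_{ij}=\sum_iz_iy_i^2 .
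\]
Thus $H(q|w)=\sum_{i<j}\int_0^1(1-t)T_{ij}\,\dd t$. If $i,j\notin B$, then $z_i+z_j\le2b$, so this pair contributes at most $2b\kappa_{ij}$. If $i\in B$, then $q_i\le z_i\le w_i$. The pairs containing $i$ then contribute at most $\varphi(q_i,w_i)+w_iH(q|w)$, and $\varphi(q_i,w_i)\le w_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propurn}]
Note that $\beta\ge1/n$. Given $v$, draw independent indices $I_1,I_2,\dots$, equal to $i$ with probability $x_i$. Let $n_i(m)$ count the occurrences of $i$ among the first $m$ draws. Consider the conditional law of $I_{m+1}$ given $I_1,\dots,I_m$. We call it $q(m)$ when $v$ has law $G\sigma$, and $w(m)$ when $v$ has law $\sigma$. Then $q_i(m)\le\beta$, because $q_i(m)$ is a conditional expectation of $x_i$. By P\'olya's formula,
\[
w_i(m)=\frac{n_i(m)+1/2}{m+n/2}.
\]
Expectations below refer to the prior $G\sigma$. The infinite sequence of draws determines $x$, by the law of large numbers. So the chain rule gives
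\begin{equation}\label{urnH}
H(\bar G)=\sum_{m\ge0}\E\,H\bigl(q(m)|w(m)\bigr).
\end{equation}

Fix $i<j$, and let $q'(m)$ be the same conditional law for the prior $(Q_{ij}G)\sigma$. Under this prior, $x_i/(x_i+x_j)$ has the law Beta$(\frac12,\frac12)$ and is independent of $x_i+x_j$ and of the other fractions. After $m$ draws this independence persists, and the law becomes Beta$(n_i+\frac12,n_j+\frac12)$. Hence $(q_i',q_j')$ is proportional to $(w_i,w_j)$, and so $H(q|q')\ge\kappa_{ij}(q,w)$. By data processing and the chain rule,
\begin{equation}\label{urnE}
\Ent_{ij}(G)\ge\sum_{m\ge0}\E\,H\bigl(q(m)|q'(m)\bigr)\ge\sum_{m\ge0}\E\,\kappa_{ij}\bigl(q(m),w(m)\bigr).
\end{equation}

We apply Lemma \ref{lemtwo} with $b=8\beta$, and call the exceptional set $B_m$. Put $\ell_m=\beta(m+n/2)$. Since $q_i/w_i\le2\ell_m$,
\[
1+H\bigl(q(m)|w(m)\bigr)\le1+\log(2\ell_m)\le2\ell_m\le e^{\ell_m}.
\]
Given $v$, the count $n_i(m)$ is binomial with mean at most $\ell_m$, so $\E e^{n_i(m)}\le e^{2\ell_m}$. The index $i$ lies in $B_m$ exactly when $y=n_i(m)+\frac12$ exceeds $8\ell_m$, and in that case $y\le e^{y/2}\le e^{y-4\ell_m}$. It follows that
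\[
\E\sum_{i\in B_m}w_i(m)\le\frac n{m+n/2}\,\sqrt e\,e^{-2\ell_m}\le2\sqrt e\,e^{-2\ell_m}.
\]
Summing over $m$ and using \eqref{urnH} and \eqref{urnE}, we get
\[
H(\bar G)\le16\beta\sum_{i<j}\Ent_{ij}(G)+2\sqrt e\sum_{m\ge0}e^{-\ell_m}.
\]
The last term is at most $2\sqrt e\,(1+1/\beta)e^{-\beta n/2}\le5ne^{-\beta n/2}$. Lemma \ref{lemsign} finishes the proof, because $2/(n-1)\le4\beta$.
\end{proof}

\section{Removal of the fast particles}\label{secfast}

We now prove Theorem \ref{thmtail} without the gain of a logarithm.

\begin{Prop}[Arbitrary densities]\label{propfast}
For $N\ge2$, $R\ge2$ and $K\ge1$,
\[
h\le24R\,\eps+100K\,\tau(R/2)+5e^{-R/2}+u_K .
\]
\end{Prop}

\begin{proof}
Let $A=\{i:V_i^2>R\}$, so that $|A|<N/2$. Record the fast particles in the vector $Y$ with entries $Y_i=V_i\one_{\{i\in A\}}$, and let $\Omega=\{|Y|^2\le N/2\}$. Markov's inequality gives $\P(\Omega^c)\le2\tau(R)$, and therefore
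\begin{equation}\label{badpart}
\E[\one_{\Omega^c}\log F]\le2KN\tau(R)+Nu_K .
\end{equation}

Let $\rho$ be the density of $Y$ with respect to $(\delta_0+\dd y)^{\otimes N}$. Given $Y$, the velocities $(V_j)_{j\notin A}$ lie on a sphere of squared radius $N-|Y|^2$ in dimension $n=N-|A|\ge2$. Let $G_Y$ be their conditional density with respect to the uniform measure on this whole sphere. Finally, let $g_a$ be the Lebesgue density of $a$ coordinates under $\sigma^N$, with $g_0=1$. Disintegrating $\sigma^N$ separately for each value of $A$, we obtain, almost surely,
\begin{equation}\label{split}
\log F(V)=-\log g_{|A|}(V_A)+\log G_Y(V_{A^c})+\log\rho(Y).
\end{equation}
We estimate the three terms on $\Omega$, in terms of
\[
\mathcal S=\sum_{i<j}\Bigl(\Ent_{ij}(F)+\P(V_i^2+V_j^2>R)\Bigr)\le\frac{N^2}2\bigl(\eps+2p(R/2)\bigr).
\]

\smallskip
\noindent{\it The reference density.} For $1\le a\le N-2$ we have $g_a(y)=g_a(0)(1-|y|^2/N)_+^{(N-a-2)/2}$. This density is maximal at $0$ and has identity covariance. Since the Gaussian maximizes differential entropy, $g_a(0)\ge(2\pi e)^{-a/2}$. On $\Omega$ we have $|A|\le|Y|^2/2$ and $-\log(1-|Y|^2/N)\le2|Y|^2/N$. Hence
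\begin{equation}\label{term1}
-\E[\one_\Omega\log g_{|A|}(V_A)]\le2\,\E|Y|^2=2N\tau(R).
\end{equation}

\smallskip
\noindent{\it The slow particles.} On $\Omega$, Proposition \ref{propurn} applies to $G_Y$ with $\beta=2R/N$, and $\beta n/2\ge R/2$. Let $\chi_{ij}$ be the indicator of $\{v_i^2\le R,\ v_j^2\le R\}$. For $i,j\notin A$, on each orbit of the rotations $R_{i,j,\theta}$ that meets its support, $G_Y$ is proportional to $F\chi_{ij}$. Therefore, by Lemma \ref{lemtest}(ii),
\begin{align*}
\E\bigl[\one_{\{i,j\notin A\}}\Ent_{ij}(G_Y)\bigr]&=\int F\chi_{ij}\log\frac F{Q_{ij}(F\chi_{ij})}\,\dd\sigma^N\\
&\le\Ent_{ij}(F)+\P(V_i^2+V_j^2>R).
\end{align*}
Since $\Omega$ is determined by $Y$, this gives
\begin{equation}\label{term2}
\E[\one_\Omega\log G_Y]=\E[\one_\Omega H(G_Y)]\le\frac{40R}N\,\mathcal S+5Ne^{-R/2}.
\end{equation}

\smallskip
\noindent{\it The fast particles.} Write $\rho(Y)=\prod_i\rho_i(Y_i|Y_{<i})$. Here $\rho_i(\cdot|y)$ is chosen to be a probability density with respect to $\delta_0+\dd y_i$ for every $y$. In particular $\rho_i(0|y)\le1$, so
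\[
\log\rho(Y)\le\sum_{i\in A}\log_+\rho_i(V_i|Y_{<i}).
\]
For $j\ne i$ consider the test function
\[
\psi_{ij}(v)=\one_{\{v_i^2>R\}}\,\one_{\{1/4\le v_j^2\le R\}}\,\log_+\rho_i\bigl(v_i\,|\,Y_{<i}(v)\bigr).
\]
Fix a circle $v_i^2+v_j^2=r^2$, with the other coordinates frozen. If $r^2\le R$, then $\psi_{ij}$ vanishes on it. Otherwise, note that $Y_j=0$ wherever $\psi_{ij}\ne0$, so $Y_{<i}$ takes a single value $y$ on that part of the circle. Under the uniform measure on the circle, $v_i$ has density $1/(\pi\sqrt{r^2-v_i^2})=1/(\pi|v_j|)$, which is at most $2/\pi$ where $v_j^2\ge1/4$. Thus
\[
Q_{ij}e^{\psi_{ij}}\le1+\frac2\pi\int_\R\rho_i(v_i|y)\,\dd v_i\le2 .
\]
By Lemma \ref{lemtest}(i), $\E\psi_{ij}\le\Ent_{ij}(F)+\P(V_i^2+V_j^2>R)$.

On $\Omega$ the particles outside $A$ carry energy at least $N/2$, and those with $V_j^2<1/4$ carry at most $N/4$. So at least $N/(4R)$ indices $j$ satisfy $1/4\le V_j^2\le R$. Consequently
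\begin{equation}\label{term3}
\E[\one_\Omega\log_+\rho(Y)]\le\frac{4R}N\sum_{i\ne j}\E\psi_{ij}\le\frac{8R}N\,\mathcal S .
\end{equation}

Insert \eqref{term1}--\eqref{term3} in \eqref{split}, add \eqref{badpart}, and divide by $N$. The result is
\[
h\le24R\eps+48R\,p(R/2)+(2+2K)\tau(R)+5e^{-R/2}+u_K .
\]
It remains to use $Rp(R/2)\le2\tau(R/2)$ and $\tau(R)\le\tau(R/2)$.
\end{proof}

\section{Entropy production bounds}\label{secprod}

A pair formed by a fast and a slow particle lies close to a coordinate axis. This makes its angle far from uniform, and accounts for the logarithm in our theorems.

\begin{Lem}[Fast particles produce entropy]\label{lemlog}
For $s\ge2$,
\[
p(s)\log s\le8\eps+400\,s^{-5/4}\bigl(h+2e^{-s/16}\bigr).
\]
\end{Lem}

\begin{proof}
For $i\ne j$ let $\psi_{ij}=\frac14(\log s)\one_{\{v_i^2>s,\ v_j^2\le2\}}$. On a circle of radius $r>\sqrt s$, the set $\{v_j^2\le2\}$ has relative length $\frac2\pi\arcsin(\sqrt2/r)\le\sqrt{2/s}$. Hence
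\[
\log Q_{ij}e^{\psi_{ij}}\le\sqrt2\,s^{-1/4}\,\one_{\{v_i^2+v_j^2>s\}} .
\]
At every point of the sphere, at least $N/2$ indices $j$ have $v_j^2\le2$. Summing Lemma \ref{lemtest}(i) over ordered pairs, we find
\[
\frac{\log s}4\cdot\frac{N^2}2\,p(s)\le N^2\bigl(\eps+2\sqrt2\,s^{-1/4}p(s/2)\bigr).
\]
To bound $p(s/2)$, let $\psi=\frac t8\#\{i:v_i^2>t\}$ with $t=s/2$. Expanding the product $e^\psi\le\prod_i(1+e^{t/8}\one_{\{v_i^2>t\}})$ and using Lemma \ref{lemgauss}(i) gives $\int e^\psi\dd\sigma^N\le(1+\sqrt2e^{-t/8})^N$. The inequality $\E\psi\le H_N(F)+\log\int e^\psi\dd\sigma^N$ then yields
\[
p(s/2)\le\frac{16}s\bigl(h+\sqrt2\,e^{-s/16}\bigr).
\]
The lemma follows, since $256\sqrt2\le400$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtail}]
Put $s=R/\log R$. Then $2\le s\le R$ and $\log R\le2\log s$. By Lemma \ref{lemlog},
\[
\tau(s)\le\tau(R)+R\,p(s)\le\tau(R)+16s\eps+800\,s^{-1/4}\bigl(h+2e^{-s/16}\bigr).
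\]
Proposition \ref{propfast}, with threshold $2s$, now gives
\[
h\le CK\bigl(s\eps+\tau(R)+e^{-s/16}\bigr)+CKs^{-1/4}h+u_K
\]
for a universal $C$. If $s\ge s_0:=(2CK)^4$, the term in $h$ can be absorbed on the left. If $s<s_0$, then \eqref{basic} gives $h\le Ke^{s_0/16}e^{-s/16}+u_K$. In both cases we conclude with $\eps\le D_N/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Jensen's inequality and the bound $(\log y)_+\le y$, the first condition in \eqref{hyp} implies
\begin{equation}\label{Ltwo}
h\le2K,\qquad u_{3K}\le e^{-3KN}\|F\|_{L^2}^2\le e^{-N}.
\end{equation}
The second condition gives $\tau(R)\le MR^{1-k/2}$. Write $d=D_N(F)/N$. We claim that, for some $C=C(k,K,M)$ and all $R\ge3$,
\begin{equation}\label{preopt}
h\le C\Bigl(\frac R{\log R}\,d+R^{1-k/2}\Bigr).
\end{equation}
If $R/\log R\le N$, this follows from Theorem \ref{thmtail} with $3K$ in place of $K$, because both exponential terms are $O(R^{1-k/2})$. If $R/\log R>N$, it follows from \eqref{villani}.

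Assume $h>0$ and choose $R=(2C/h)^{2/(k-2)}$. Since $h\le2K$, we may enlarge $C$ beforehand so that $R\ge3$ and $2C/h\ge2+1/h$. Then \eqref{preopt} gives $d\ge h\log R/(2CR)\ge c\,\Phi_k(h)$.
\end{proof}

\section{Exponential convergence to equilibrium}\label{secdecay}

The error terms in Theorem \ref{thmtail} do not vanish at equilibrium. To get an exponential rate we replace them by a distance that does. Let $\omega(F)\ge0$ be defined by
\[
\omega(F)^2=\min\ \frac1N\sum_{i=1}^N\E\bigl(V_i^2-V_i'^2\bigr)^2,
\]
the minimum being over couplings of $V\sim F\sigma^N$ and $V'\sim\sigma^N$. In this section $c$ and $C$ denote universal positive constants, which may change from line to line.

\begin{Prop}[Entropy, entropy production and transport]\label{proptransport}
For $N\ge2$ and $K\ge1$,
\[
h\le C(\eps+u_K)+CK\bigl(\omega(F)^{1/5}+e^{-cN}\bigr).
\]
\end{Prop}

\begin{proof}
Take an optimal coupling, and write $\omega=\omega(F)$, $X_i=V_i^2$ and $X_i'=V_i'^2$. For $0<\eta\le1/2$ put
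\[
\Lambda_i=\E\log(1+2\eta/X_i),\qquad\Lambda=\frac1N\sum_i\Lambda_i .
\]
We have $\E|\log X_i|<\infty$, because $H_N(F)<\infty$ and $|v_i|^{-1/2}$ is $\sigma^N$-integrable. Hence all the differential entropies below are finite.

\smallskip
\noindent{\it Step 1: smoothing the energies.} We show that
\begin{equation}\label{step1}
h\le2\eps+\Lambda+4\omega/\eta+4\eta^{1/4}.
\end{equation}
Let $S$ denote differential entropy, and let $\hat X=(X_1,\dots,X_{N-1})$. The vector $\hat X'$ has density proportional to $\prod_{i=1}^Nx_i^{-1/2}$, where $x_N=N-\sum_{i<N}x_i$. So Lemma \ref{lemsign} reads
\begin{equation}\label{Hdiff}
H_N(F)\le N\eps+S(\hat X')-S(\hat X)+\frac12\sum_{i=1}^N\bigl(\E\log X_i-\E\log X_i'\bigr).
\end{equation}
Since $\log(1+y)\le4y^{1/4}$ and $\E|V_i'|^{-1/2}\le2$ by Lemma \ref{lemgauss}(ii),
\[
\E\log X_i-\E\log X_i'\le\E\log\frac{X_i+\eta}{X_i'+\eta}+\E\log\Bigl(1+\frac\eta{X_i'}\Bigr)\le\frac{\E|X_i-X_i'|}\eta+8\eta^{1/4}.
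\]
Thus the last term of \eqref{Hdiff} is at most $N(\omega/(2\eta)+4\eta^{1/4})$.

Fix $i<N$ and condition on $\hat X_{\ne i}$, the other coordinates of $\hat X$. They determine $T=X_i+X_N$. They have the same law under $F$ and under $Q_{iN}F$, and under the latter $X_i$ has conditional density $1/(\pi\sqrt{x(T-x)})$ on $[0,T]$. By data processing,
\[
-S(X_i|\hat X_{\ne i})+\E\log\bigl(\pi\sqrt{X_iX_N}\bigr)\le\Ent_{iN}(F).
\]
Let $Z_i\in[-1,1]$ be the noise of Lemma \ref{lemsmooth}. Comparing the conditional law of $X_i+\eta Z_i$ with the arcsine law on $[-\eta,T+\eta]$, we get
\[
S(X_i+\eta Z_i|\hat X_{\ne i})\le\E\log\bigl(\pi\sqrt{(X_i+2\eta)(X_N+2\eta)}\bigr).
\]
Add these two bounds and apply Lemma \ref{lemsmooth}:
\[
S(\hat X')-S(\hat X)\le\frac{\pi N\omega}\eta+\sum_{i<N}\Bigl(\Ent_{iN}(F)+\frac{\Lambda_i+\Lambda_N}2\Bigr).
\]
The left side does not depend on which coordinate is omitted from $X$. Averaging over that choice turns the sum on the right into $(N-1)(\eps+\Lambda)$. This proves \eqref{step1}.

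\smallskip
\noindent{\it Step 2: the very slow particles.} We show that
\begin{equation}\label{step2}
\Lambda\le C(\eps+\eta^{1/4}+u_K)+CK(\omega^2+e^{-cN}).
\end{equation}
Let $\Psi=\frac14\sum_i\log(1+2\eta/v_i^2)$, so that $N\Lambda=4\E\Psi$. Let $\nu(v)=\#\{j:v_j^2\ge1/4\}$, and put
\[
\psi_{ij}=\tfrac14\log(1+2\eta/v_i^2)\,\one_{\{v_j^2\ge1/4\}}.
\]
For $j\ne i$, this function vanishes on circles of radius less than $1/2$. On the other circles we use $e^{\psi_{ij}}\le1+(2\eta)^{1/4}|v_i|^{-1/2}$ and the integrability of $|\cos\theta|^{-1/2}$. Hence $Q_{ij}e^{\psi_{ij}}\le1+C\eta^{1/4}$, and Lemma \ref{lemtest}(i) gives $\E\psi_{ij}\le\Ent_{ij}(F)+C\eta^{1/4}$. Also $\psi_{ii}\le2\eta$. Summing over all $i$ and $j$, we get $\E[\nu\Psi]\le N^2(\eps+C\eta^{1/4})$. With $\mathcal B=\{\nu(V)<N/8\}$, this implies
\[
\E[\one_{\mathcal B^c}\Psi]\le8N(\eps+C\eta^{1/4}).
\]

On $\mathcal B$, either fewer than $N/4$ of the $X_j'$ are at least $1/2$, or more than $N/8$ indices have $|X_j-X_j'|\ge1/4$. By Lemma \ref{lemgauss}(iii) and Markov's inequality, $\P(\mathcal B)\le2e^{-cN}+128\omega^2$. Next, the inequality $y\le e^y$, applied to $y=\Psi-3N-\log F$, gives
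\[
\Psi\le(K+3)N+(\log F-KN)_++e^{\Psi-3N}/F .
\]
By Lemma \ref{lemgauss}(ii), $\int e^\Psi\dd\sigma^N\le3^N$. Therefore
\[
\E[\one_{\mathcal B}\Psi]\le(K+3)N\,\P(\mathcal B)+Nu_K+e^{-N},
\]
and \eqref{step2} follows.

\smallskip
If $0<\omega\le1$, take $\eta=\omega^{4/5}/2$ in \eqref{step1} and \eqref{step2}. If $\omega=0$, let $\eta\to0$. If $\omega>1$, use \eqref{basic}.
\end{proof}

The following estimate is due to Hauray \cite[Theorem 1]{Hau}. We recall its short proof.

\begin{Lem}[Contraction of the energies]\label{lemhauray}
If $m_4(F_0)\le M$, then $\omega(F_t)^2\le(M+3)e^{-t/2}$.
\end{Lem}

\begin{proof}
A collision replaces $(X_i,X_j)$ by $(X_i+X_j)(\cos^2\theta,\sin^2\theta)$, with $\theta$ uniform. Start two walks independently from $F_0\sigma^N$ and $\sigma^N$, and run them with the same times, pairs and angles in this representation. The differences $y_i=X_i-X_i'$ follow the same linear rule, and $\sum y_i=0$. The generator sends $|y|^2$ to
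\[
\frac2{N-1}\sum_{i<j}\Bigl(\frac34(y_i+y_j)^2-y_i^2-y_j^2\Bigr)=-\frac{N+2}{2(N-1)}|y|^2 .
\]
Initially $\E|y|^2\le N(M+3)$, since $\int v_1^4\,\dd\sigma^N\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdecay}]
We first prove that for every $F_0$ of finite entropy with $m_4(F_0)\le M$, and all $K,M\ge1$,
\begin{equation}\label{gendecay}
\frac{H_N(F_t)}N\le CKMe^{-ct}+CKe^{-cN}+Cu_K(F_0).
\end{equation}
By convexity, both $h(t)=H_N(F_t)/N$ and $u_K(F_t)$ are nonincreasing, and $H_N(Q_N^jF)\le H_N(F)-\eps(F)$ for all $j\ge1$. Expanding $e^{sL_N}$ in powers of $Q_N$, we deduce that
\[
H_N(F_{t+s})\le H_N(F_t)-(1-e^{-Ns})\,\eps(F_t).
\]
Thus $h'(t)\le-\eps(F_t)$ almost everywhere. Proposition \ref{proptransport} and Lemma \ref{lemhauray} give
\[
h'(t)\le-h(t)/C+u_K(F_0)+K\bigl(2Me^{-t/20}+e^{-cN}\bigr).
\]
As $h$ is nonincreasing, Gronwall's lemma applies. Together with $h(0)\le K+u_K(F_0)$, it yields \eqref{gendecay}.

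Now assume \eqref{hyp}. Use \eqref{gendecay} with $3K$ in place of $K$, together with \eqref{Ltwo}. For $t\le4KN$ we have $e^{-cN}\le e^{-ct/(4K)}$, and the theorem follows in this range. For $t>4KN$, the spectral gap \eqref{gap} gives $H_N(F_t)\le\|F_t-1\|_{L^2}^2\le e^{2KN-t}\le e^{-t/2}$.
\end{proof}

\section{From the Kac walk to the Boltzmann--Kac equation}\label{seclimit}

We use the lower semicontinuity result \cite[Theorem 12]{CCLLV}: every $f$-chaotic family satisfies
\begin{equation}\label{lsc}
H(f|\gamma)\le\liminf_{N\to\infty}H_N(F^N)/N .
\end{equation}
To avoid any regularity assumption on $f$, we build chaotic data by rescaling, as in \cite{CT}.

\begin{proof}[Proof of Corollary \ref{corBK}]
Let $\zeta=(\zeta_1,\dots,\zeta_N)$ have density $f^{\otimes N}$, and let $F^N\sigma^N$ be the law of $V=\sqrt N\zeta/|\zeta|$. Since $|\zeta|^2/N\to1$ in probability, this family is $f$-chaotic. By bounded convergence,
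\[
\tau_{F^N}(R)=1-\E\bigl[V_1^2\one_{\{V_1^2\le R\}}\bigr]\longrightarrow\int_{\{v^2>R\}}v^2f\le MR^{1-k/2}.
\]
The rescaling commutes with rotations, so data processing in \eqref{defD} gives $D_N(F^N)\le ND(f)$.

Under $\gamma^{\otimes N}$, the density $F^N$ is the conditional expectation of $(f/\gamma)^{\otimes N}$ given the direction. The function $y\mapsto y(\log y-KN)_+$ is convex. Hence
\[
u_K(F^N)\le\E\Bigl(\frac1N\sum_{i=1}^N\log\frac f\gamma(\zeta_i)-K\Bigr)_+\longrightarrow0,
\]
by the law of large numbers in $L^1$ and the assumption $H(f|\gamma)\le K$.

Letting $N\to\infty$ in Theorem \ref{thmtail} and using \eqref{lsc}, we obtain \eqref{preopt} with $h=H(f|\gamma)$ and $d=D(f)$. The same choice of $R$ as before proves (i).

For (ii), Chebyshev's inequality gives $\P(|\zeta|^2<N/2)\le4M/N$. Outside this event $V_i^4\le4\zeta_i^4$, while $\sum V_i^4\le N^2$ always. So $m_4(F^N)\le8M$. The family $\{F^N_t\}$ is $f_t$-chaotic by Kac's theorem, and (ii) follows from \eqref{gendecay} and \eqref{lsc}.
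\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}{\rm (i)}]
Let $f_2^N$ be the two-particle marginal of $F^N\sigma^N$. By symmetry and data processing,
\[
\frac{D_N(F^N)}N\ge\int_0^{2\pi}H(f_2^N|f_2^N\circ R_{1,2,\theta})\,\frac{\dd\theta}{2\pi}.
\]
Relative entropy is jointly lower semicontinuous under weak convergence. So Fatou's lemma gives $\liminf D_N(F^N)/N\ge D(f)$. Since $H_N(F^N)/N\to h$, it suffices to take $h_0\le1/2$ and apply Corollary \ref{corBK}(i) with $K=1$.
\end{proof}

\section{Optimality}\label{secopt}

Let $M_a$ be the centered Gaussian density of variance $a$. As in \cite{BC} and \cite[Section 7]{CCLLV}, we consider
\begin{equation}\label{mixture}
f=(1-\delta)M_a+\delta M_b,\qquad 0<a<1<b,\qquad(1-\delta)a+\delta b=1 .
\end{equation}
In \cite{CCLLV} the hot component carries half of the energy. We let its share tend to zero, at the speed dictated by the moment bound.

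\begin{Lem}[Two temperatures]\label{lemmix}
Let $f$ be as in \eqref{mixture}. Then
\begin{gather}
\Bigl|H(f|\gamma)+\frac{(1-\delta)\log a+\delta\log b}2\Bigr|\le\delta\log\frac e\delta,\label{mixH}\\
D(f)\le2\delta\Bigl(1+\log\frac b{a\delta^2}\Bigr).\label{mixD}
\end{gather}
The conditioned tensor products $F^N$ of $f$ are entropically $f$-chaotic, with $D_N(F^N)/N\to D(f)$ and $m_k(F^N)\to\int|v|^kf$ for every $k>2$. If $a\ge1/2$, then $F^N\le e^N$ for large $N$.
\end{Lem}

\begin{proof}
We have $H(M_a|\gamma)=(a-1-\log a)/2$. The entropy of a mixture differs from the mean of the entropies by at most the Shannon entropy of the weights. This gives \eqref{mixH}.

For \eqref{mixD} we follow \cite{CCLLV}. The function $g=\log(M_a(0)/f)$ is nonnegative, and $f\ge\delta M_b$ gives
\[
g(v)\le\log\frac1\delta+\frac12\log\frac ba+\frac{v^2}{2b}.
\]
Moreover $f\circ f-f=\delta(1-\delta)(2M_a\circ M_b-M_a-M_b)$, and $M_a\circ M_b$ has second moment $(a+b)/2\le b$. Therefore $D(f)=2\int(f\circ f-f)g\le4\delta\int g\,M_a\circ M_b$, which implies \eqref{mixD}.

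The remaining claims use two results of \cite{CCLLV}, valid for bounded densities of unit energy with a finite fourth moment. By Theorem 9 there, $\{F^N\}$ is entropically $f$-chaotic. By the local limit theorem (Theorem 14 there, and its proof), the density $s_n$ of a sum of $n$ independent squares drawn from $f$ satisfies
\[
\sup_y\Bigl|\Sigma\sqrt n\,s_n(y)-\gamma\Bigl(\frac{y-n}{\Sigma\sqrt n}\Bigr)\Bigr|\to0,\qquad\Sigma^2=\int(v^2-1)^2f,
\]
and $Z_N'=\int(f/\gamma)^{\otimes N}\dd\sigma^N\to\sqrt2/\Sigma$.

The $j$-particle marginal of $F^N\sigma^N$ is $f^{\otimes j}(v)\,s_{N-j}(N-|v|^2)/s_N(N)$. The last quotient is radial, tends to $1$ pointwise, and is uniformly bounded for large $N$. With $j=1$, dominated convergence gives the limit of the moments. With $j=2$, and with primes denoting rotated velocities,
\[
\frac{D_N(F^N)}N=\frac1{4\pi}\int_0^{2\pi}\!\!\int_{\R^2}\frac{s_{N-2}(N-|v|^2)}{s_N(N)}\,(f_1f_2-f_1'f_2')\log\frac{f_1f_2}{f_1'f_2'}\,\dd v\,\dd\theta,
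\]
where $f_i=f(v_i)$ and $f_i'=f(v_i')$. This tends to $D(f)$ for the same reason.

Finally, if $a\ge1/2$ then $f\le\pi^{-1/2}$. Since $\gamma^{\otimes N}=(2\pi e)^{-N/2}$ on the sphere, $F^N\le(2e)^{N/2}/Z_N'\le e^N$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}{\rm (ii)}]
Let $\mu_k=\int|v|^k\gamma$ and $\alpha=M/\mu_k-1>0$. For large $b$ take $\delta=\alpha b^{-k/2}$, and define $a$ by \eqref{mixture}. Then $\delta b\to0$ as $b\to\infty$, so $1/2\le a<1$ for large $b$. Moreover
\[
\int|v|^kf=\mu_k\bigl((1-\delta)a^{k/2}+\alpha\bigr)<M .
\]
We have $-\log a\sim\delta b$, while the other terms in \eqref{mixH} are $O(\delta\log b)$. Thus
\[
h:=H(f|\gamma)\sim\frac{\delta b}2=\frac\alpha2\,b^{1-k/2}.
\]
Since $h$ is continuous in $b$, it takes every sufficiently small positive value. By \eqref{mixD},
\[
\frac{D(f)}h=O\Bigl(\frac{\log b}b\Bigr)=O\Bigl(h^{\frac2{k-2}}\log\frac1h\Bigr).
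\]
Lemma \ref{lemmix} gives all the remaining assertions.
\end{proof}

\begin{Rk}\label{rknec}
Theorem \ref{thmmain} is false if the $L^2$ condition is replaced by $H_N(F)\le2N$. Fix $M>\mu_k$, fix a small $\delta$ in \eqref{mixture}, and let $a\to0$. Then $H(f|\gamma)\to\infty$, the moments of $f$ stay bounded, and $D(f)/H(f|\gamma)\le5\delta$ for small $a$. Put $\lambda=1/H(f|\gamma)$ and $G^N=1-\lambda+\lambda F^N$. For small $a$ and large $N$ we have $m_k(G^N)\le M$. Also $|H_N(G^N)-\lambda H_N(F^N)|\le\log2$, so $H_N(G^N)/N\to1$. On the other hand, convexity gives $\limsup D_N(G^N)/N\le\lambda D(f)\le5\delta$, which is arbitrarily small.
\end{Rk}

\appendix

\section{Auxiliary inequalities}

\begin{Lem}[Entropy on circles]\label{lemtest}
Let $F$ be a probability density of finite entropy on $\nSn$, and let $i\ne j$.

\smallskip
\noindent{\rm (i)} For measurable $\psi\ge0$, we have $\E\psi\le\Ent_{ij}(F)+\E\log Q_{ij}e^\psi$.

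\smallskip
\noindent{\rm (ii)} If $\chi$ is the indicator of a set containing $\{v_i^2+v_j^2\le R\}$, then
\[
\int F\chi\log\frac F{Q_{ij}(F\chi)}\,\dd\sigma^N\le\Ent_{ij}(F)+\P(V_i^2+V_j^2>R).
\]
\end{Lem}

\begin{proof}
Part (i) is the variational inequality for relative entropy, applied on each orbit of the rotations and then integrated.

For (ii), call the left side $J(\chi)$. Both $J(\chi)$ and $J(1-\chi)$ are nonnegative, by Jensen's inequality. With $\alpha=Q_{ij}(F\chi)/Q_{ij}F$,
\[
J(\chi)+J(1-\chi)-\Ent_{ij}(F)=\E\bigl[-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)\bigr].
\]
The integrand is at most $\log2$, and it vanishes where $v_i^2+v_j^2\le R$.
\end{proof}

\begin{Lem}[Comparison with the Gaussian]\label{lemgauss}
Let $N\ge2$, $A\subset\{1,\dots,N\}$ and $t>0$. Then:

\smallskip
\noindent{\rm (i)} $\sigma^N(v_i^2>t\text{ for all }i\in A)\le(\sqrt2\,e^{-t/4})^{|A|}$;

\smallskip
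\noindent{\rm (ii)} $\int\prod_{i\in A}(1+|v_i|^{-1/2})\,\dd\sigma^N\le3^{|A|}$;

\smallskip
\noindent{\rm (iii)} $\sigma^N(\#\{j:v_j^2\ge1/2\}<N/4)\le2e^{-cN}$, for a universal $c>0$.
\end{Lem}

\begin{proof}
Let $\xi$ be a standard Gaussian vector in $\R^N$. Then $\sqrt N\xi/|\xi|$ has law $\sigma^N$ and is independent of $|\xi|^2/N$, which has mean one. By Jensen's inequality, $\int\Theta\,\dd\sigma^N\le\E\Theta(\xi)$ whenever $\Theta\ge0$ and $s\mapsto\Theta(\sqrt s\,v)$ is convex for almost every $v$.

For (i), take $\Theta=\exp(\frac14\sum_{i\in A}v_i^2)$ and use Markov's inequality with $\E e^{\xi_1^2/4}=\sqrt2$. For (ii), take $\Theta$ to be the integrand, and use $\E|\xi_1|^{-1/2}=2^{-1/4}\Gamma(1/4)/\sqrt\pi<2$.

The event in (iii) implies that $|\xi|^2>2N$ or that $\#\{j:\xi_j^2\ge1\}<N/4$. Both have exponentially small probability by Chernoff's bound, since $\P(\xi_1^2\ge1)>0.3$.
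\end{proof}

\begin{Lem}[Smoothing one coordinate at a time]\label{lemsmooth}
Let $X,X'$ be bounded random vectors in $\R^n$ with finite differential entropies. Let $Z_1,\dots,Z_n$ be independent of them and of each other, with density $\cos^2(\pi z/2)$ on $[-1,1]$. For $\eta>0$,
\[
S(X')-S(X)\le\frac{\pi\sqrt n}\eta\bigl(\E|X-X'|^2\bigr)^{1/2}+\sum_{i=1}^n\bigl[S(X_i+\eta Z_i|X_{\ne i})-S(X_i|X_{\ne i})\bigr].
\]
\end{Lem}

\begin{proof}
We use the HWI inequality of Otto and Villani \cite{OV} for Lebesgue measure; see \cite[Chapter 20]{VilOT}. It states that $S(U')-S(U)\le(I(U)\,\E|U-U'|^2)^{1/2}$ for bounded random vectors with densities, when the density $\rho$ of $U$ is Lipschitz and $I(U)=\int|\nabla\rho|^2/\rho$.

Each $Z_i$ has Fisher information $\pi^2$. By convexity, $I(X+\eta Z)\le n\pi^2/\eta^2$, and the density of $X+\eta Z$ is Lipschitz. Since $S(X')\le S(X'+\eta Z)$, we get
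\[
S(X')-S(X+\eta Z)\le\frac{\pi\sqrt n}\eta\bigl(\E|X-X'|^2\bigr)^{1/2}.
\]

Next we use the submodularity of the entropy of sums \cite{KV,Mad}: for independent $X,U,U'$,
\[
S(X+U+U')-S(X+U')\le S(X+U)-S(X).
\]
Indeed, the two sides are the mutual informations of $U$ with $X+U+U'$ and with $X+U$. By induction, with $e_i$ the coordinate vectors,
\[
S(X+\eta Z)-S(X)\le\sum_i\bigl[S(X+\eta Z_ie_i)-S(X)\bigr].
\]
By the chain rule, the $i$th term is the one in the statement.
\end{proof}

\end{document}
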